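\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{\mathbf d}
\newcommand{\tdF}{\tilde{\mathbf d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Net}{\mathcal N}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sig}{sig}

\title{A deterministic optimal-time approximation scheme for
$(k,\ell)$-median clustering under discrete Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

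\begin{document}
\maketitle

\begin{abstract}
A curve of complexity $m$ is a sequence of $m$ points in $\RR^d$. The
$(k,\ell)$-median problem asks, for $n$ such curves, for $k$ center curves of
complexity $\ell$ that minimize the sum of the discrete Fr\'echet distances from
the input curves to their nearest centers. We give a deterministic
$(1+\eps)$-approximation algorithm that runs in time $O(nm+n\log n)$ for every
$k$, when $d$, $\ell$ and $\eps$ are constants. This is optimal for algebraic
computation trees. The previous schemes \cite{DHPS25,DHPSY26} are randomized and
lose polylogarithmic factors. For fixed $d$ and $\ell$ we also improve the
dependence on $\eps$ from $2^{(1/\eps)^{O(d\ell)}}$ to
$2^{\tilde O((1/\eps)^{d\ell})}$. For $\ell\ge2$ and $d\ell\ge3$, the exponent
$d\ell$ cannot be lowered below $d\ell-1$ unless the Exponential Time Hypothesis
fails. All results extend to $(k,\ell)$-means.
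\end{abstract}

\section{Introduction}

Center based clustering summarizes a data set by $k$ representatives and charges
every element its distance to the nearest one. When the elements are time series
or trajectories, two recordings of the same process rarely have their samples at
the same moments. The discrete Fr\'echet distance accounts for this by aligning
the two sequences before comparing them. An unrestricted center may then be much
longer than the curves it represents, so Driemel, Krivo\v{s}ija and Sohler
\cite{DKS16} proposed to limit the centers to $\ell$ vertices. This leads to the
$(k,\ell)$-median problem.

The first approximation schemes for this problem took time exponential in $k$.
Driemel, H\"ockendorff, Psarros and Sohler \cite{DHPS25} removed this dependence
for real-valued time series. For $n$ series of complexity $m$, their randomized
algorithm takes time $\tilde O(nm)$, with a non-explicit dependence on $\ell$ and
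$\eps$. The best result we know of is due to the same authors and Yue
\cite{DHPSY26}. It handles curves in $\RR^d$, succeeds with constant probability,
and takes time
\[
2^{(d\ell/\eps)^{O(d\ell)}}\cdot\tilde O(nm).
\]

In this paper we remove the randomness, determine the optimal dependence on $n$
and $m$, and determine the exponent of $1/\eps$ up to an additive one. Our
algorithm also works for sums of squared distances.

\subsection{Related work}

For constant $k$, approximation schemes under the discrete Fr\'echet distance
were given by Buchin, Driemel and Struijs \cite{BDS20} and by Nath and Taylor
\cite{NT20}.

The case $m=\ell=1$ is Euclidean $k$-median. Randomized schemes based on
hierarchical decompositions are due to Arora, Raghavan and Rao \cite{ARR98} and
to Kolliopoulos and Rao \cite{KR07}. Cohen-Addad, Feldmann and Saulpic
\cite{CFS21} achieved time $O(n\log^9n)$ in metrics of bounded doubling
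dimension. Local search gives deterministic schemes, whose running times are
polynomials of degree depending on $\eps$ \cite{CKM19,FRS19}. Recently,
Cohen-Addad, Karthik, Saulpic and Schwiegelshohn \cite{CKSS26} obtained
randomized time $2^{\tilde O((1/\eps)^{d-1})}n\log^{O(1)}n$ in $\RR^d$. They also
proved an almost matching conditional lower bound for the version with prescribed
candidate centers. For points in $\RR^d$ their dependence on $\eps$ is better
than ours. To our knowledge, however, a deterministic $O(n\log n)$ time scheme
for arbitrary $k$ is new even for points in the plane.

\section{Technical Overview}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Fix $d$ and $\ell$. Given $n$ curves of complexity $m$ in $\RR^d$, any $k$, and
$\eps\in(0,1/2]$, Algorithm~\ref{alg:main} deterministically computes a
$(1+\eps)$-approximation for $(k,\ell)$-median or $(k,\ell)$-means in time
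\[
(1/\eps)^{O(d\ell)}\,nm+2^{\tilde O((1/\eps)^{d\ell})}\,n\log n .
\]
\end{theorem}

Here $\tilde O$ hides a factor $\log^{d\ell+1}(1/\eps)$.

\subsection{High level approach}

The outline is that of \cite{CFS21}: find a constant factor approximation $A$,
decompose the space hierarchically, and run a dynamic program. We find $A$ by
running the greedy algorithm of Mettu and Plaxton \cite{MP03}, as simplified by
Dupr\'e la Tour and Saulpic \cite{DS24}, on lattice curves. From $A$ we derive
$O(n)$ candidate centers. With the proxy sets of \cite{DHPSY26}, each input curve
takes part in only a constant number of distance computations. After that, the
running time no longer depends on $m$.

\subsection{A local objective function}

We group the candidates by the sequence of grid cells they visit, which is the
hash function of Driemel and Silvestri \cite{DS17}. Nested grids give nested
groups. With diagonal shifts as used by Chan \cite{Chan98}, a constant number of
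hierarchies replaces a random one, and we try them all.

The \emph{state} of a group records the positions of the centers chosen in it, at
a resolution of about $\eps/\log(1/\eps)$ times the cell width. We define an
objective $\Phi$ by splitting the distance from each input curve to the solution
into dyadic ranges. The part in one range is estimated from the states of
$O(\log(1/\eps))$ consecutive groups. The function $\Phi$ never underestimates
the cost, and for some shift its minimum is close to the optimum. To prove this we
use the exchange of badly cut centers from \cite{CFS21}, and we average over the
level of a cut as in \cite{CKSS26}. The algorithm needs no portals and does not
move input curves.

\subsection{How to count the centers}

It remains to minimize a sum of local terms on a tree while choosing at most $k$
leaves. We decompose the tree in a balanced way and solve pieces of at most
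logarithmic size exactly. In larger pieces we round costs, more finely as the
pieces grow. Both the errors and the running times then form convergent series,
and the total time is $O(n\log n)$.

\subsection{Additional Results}

Section~\ref{sec:lower} shows that time $\Omega(nm+n\log n)$ is necessary for
algebraic computation trees. It also shows that, for $\ell\ge2$ and $d\ell\ge3$,
the Exponential Time Hypothesis (ETH) excludes time
$2^{O((1/\eps)^{d\ell-1-\gamma})}n^{O(1)}$ for every $\gamma>0$.

\section{Preliminaries}

A \emph{curve of complexity $m$} is a sequence of $m$ points of $\RR^d$, called
its vertices.

\begin{definition}
A \emph{traversal} of curves $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_{m'})$ is a
sequence of index pairs from $(1,1)$ to $(m,m')$ in which each step increases one
or both indices by one. It \emph{matches} $x_i$ and $y_j$ if it contains $(i,j)$.
The \emph{discrete Fr\'echet distance} $\dF(x,y)$ is the minimum, over all
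traversals, of the largest Euclidean distance between matched vertices.
\end{definition}

The function $\dF$ is a pseudometric, and repeating a vertex does not change any
distance. Let $Y$ be the set of curves of complexity $\ell$. Shorter curves are
regarded as members of $Y$ by repeating a vertex. We write $D=d\ell$ and
$\dF(x,S)=\min_{s\in S}\dF(x,s)$. For $y\in Y$ and $x$ of complexity $m$, the
standard dynamic program computes $\dF(x,y)$ in time $O(Dm)$.

\subsection{The $(k,\ell)$-median clustering problem}

Fix an integer $z\ge1$. Hidden constants depend only on $z$, unless other
parameters are declared fixed. Logarithms are to base $2$.

\begin{problem}\label{prob}
Given a multiset $P$ of $n$ curves of complexity $m$ and integers $k,\ell\ge1$,
find $S\subset Y$ with $|S|\le k$ that minimizes
$\cost(S)=\sum_{x\in P}\dF(x,S)^z$.
\end{problem}

The case $z=1$ is $(k,\ell)$-median and the case $z=2$ is $(k,\ell)$-means. We
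may assume $n\ge2$ and $k\le n$. An optimal solution exists by compactness. We
fix one, call it $S^*$, and denote its cost by $\OPT$.

We work on a real RAM with arithmetic, square roots and comparisons on reals, and
with the usual operations on integer words of logarithmic length. We do not use a
floor function on reals. For each input size, the algorithm can therefore be
unrolled into an algebraic computation tree.

\subsection{Simplifications and grids}

The next lemma is the doubling method for streaming simplification; see
\cite{DPS19}. We call $\pi(x)$ the \emph{anchor} of $x$.

\begin{lemma}\label{lem:anchor}
For a curve $x$ of complexity $m$, a curve $\pi(x)\in Y$ with
$\dF(x,\pi(x))\le8\,\dF(x,Y)$ can be computed in time $O(Dm)$.
\end{lemma}

\begin{proof}
We scan $x$ and maintain a number $R\le4\,\dF(x,Y)$ and a subsequence $y$ of at
most $\ell$ vertices. Consecutive vertices of $y$ are more than $R$ apart, and
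$y$ is within distance $2R$ of the scanned prefix. Initially $R=0$ and $y=(x_1)$.
A new vertex is dropped if it is within $R$ of the last vertex of $y$, and is
appended otherwise.

Suppose that $y$ reaches $\ell+1$ vertices, and let $g>R$ be the least distance
between consecutive ones. Any traversal of $x$ and a curve of $Y$ matches two
consecutive vertices of $y$ to a common vertex, so $g\le2\,\dF(x,Y)$. We replace
$R$ by $2g$ and rescan $y$ with the same dropping rule. This removes at least one
vertex and moves $y$ by at most $2g$. The distance to the prefix is now at most
$4g$, so the invariant is restored. Each vertex of $x$ costs time $O(D)$.
\end{proof}

Covers of the following kind appear in \cite{DPS19,FFK23}.

\begin{lemma}\label{lem:cover}
Given $y\in Y$ and $R\ge r>0$, one can compute in time $(2DR/r)^{O(D)}$ a set
$\Net(y,R,r)\subset Y$ containing $y$, such that every curve of $Y$ within
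distance $R$ of $y$ is within distance $r$ of this set.
\end{lemma}

\begin{proof}
Every vertex of such a curve is within $R$ of a vertex of $y$. Center a cubic
lattice of width $r/\sqrt d$ at each vertex of $y$, and keep its
$O(\sqrt dR/r)^d$ points within distance $R+r$ of that vertex. Output all
sequences of $\ell$ kept points.
\end{proof}

\begin{remark}[grids without rounding]\label{rem:grid}
We use nested grids only within some distance $W$ of $N$ given points. On each
axis, sort the coordinates of these points and form the union of the intervals of
radius $W$ around them. Give each component of the union its own grid origin, at
its left end, and regard cells of different components as different. A ball of
radius $W$ around a given point then sees an ordinary grid. If the finest width
is $w$, grid indices are integers of size $O(NW/w)$. Binary search finds the
finest indices of a point, and integer division gives the coarser ones. In our
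applications $NW/w$ is polynomial in $n$, so curves on the grid can be grouped in
linear time by radix sort.
\end{remark}

\section{Constant Factor Approximation}\label{sec:const}

This section provides the starting solution. The algorithm and the plan of its
analysis follow \cite{MP03,DS24}. We give a full proof because we need a
deterministic implementation with a single logarithmic factor.

\begin{prp}\label{prop:const}
In time $O(Dnm)+(2D)^{O(D)}n\log n$ one can compute $A\subset Y$ with $|A|\le k$
and a map $a:P\to A$ with $\sum_{x\in P}\dF(x,a(x))^z=O(\OPT)$.
\end{prp}

We work with the anchors. By Lemma~\ref{lem:anchor}, every $s\in Y$ satisfies
$\dF(\pi(x),s)\le9\,\dF(x,s)$, so
\[
\Pi:=\sum_{x\in P}\dF(\pi(x),S^*)^z\le9^z\,\OPT .
\]

\begin{lemma}\label{lem:scale}
In time $(2D)^{O(1)}n\log n$ one can find $t\ge0$ with $t^z=O(\OPT)$ and a
partition of the anchors into at most $k$ classes of diameter at most $Dnt$.
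\end{lemma}

\begin{proof}
On each axis, sort the $n\ell$ coordinates of the anchors. For a threshold $t$,
cut these lists at all gaps larger than $t$. The \emph{key} of an anchor is
obtained by replacing each vertex by the $d$-tuple of the parts containing its
coordinates, and deleting consecutive repetitions. Anchors at distance at most
$t$ have the same key. Anchors with the same key are at distance at most
$\sqrt d\,n\ell t\le Dnt$.

The number of keys does not increase with $t$, and radix sort computes it in time
$(2D)^{O(1)}n$. Binary search over the sorted gaps finds the least $t\ge0$ with
at most $k$ keys. If $t>0$, there are more than $k$ keys at threshold $t/2$. Then
two curves $x,x'$ with $\dF(\pi(x),\pi(x'))>t/2$ have the same nearest center in
$S^*$. Hence $t/2<9\,\dF(x,S^*)+9\,\dF(x',S^*)$.
\end{proof}

If $t=0$, one anchor from each class proves Proposition~\ref{prop:const}. From
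now on let $t>0$.

\subsection{Algorithm}

Put $r_i=4^it/n$ for $0\le i\le J$, where $J$ is the least integer with
$r_J\ge Dn^2t$. A \emph{node} $u$ of level $i$ is a curve of $Y$ that has its
vertices on the lattice of width $r_i/\sqrt d$ and is within distance $r_i$ of
some anchor. Nodes of different levels are regarded as different. Define
\[
r(u)=r_i,\qquad P(u)=\{x\in P:\dF(\pi(x),u)\le r_i\},\qquad
\val(u)=|P(u)|\,r_i^z .
\]
Rounding a curve to the lattice of level $i$ moves it by at most $r_i/2$. This
has the following consequence.
\begin{itemize}
\item[(L)] If $v$ is a node of level at most $i$, then some node of level $i$
within distance $r_i/2$ of $v$ has value at least $\val(v)$.
\end{itemize}
The \emph{successor} of a node $u$ of level $i\ge1$ is a node of largest value
among those of level $i-1$ within distance $6r_i$ of $u$. Rounding the anchor of
a curve in $P(u)$ shows that there is one. Following successors down to level $0$
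gives the \emph{descent} of $u$. It stays within distance
$6r(u)(1+\frac14+\cdots)=8r(u)$ of $u$.

Start with $A=\emptyset$. A center $a\in A$ \emph{blocks} a node $u$ if
$\dF(a,u)\le20r(u)$. While $|A|<k$ and there is an unblocked node, take an
unblocked node $v$ of largest value, add the last node $a$ of its descent to $A$,
and write $v_a=v$. At the end, for each $x\in P$ take a blocked node $u$ of
lowest level with $x\in P(u)$, and let $a(x)$ be a center that blocks it. The
next lemma shows that $u$ exists.

\subsection{Analysis}

\begin{lemma}\label{lem:top}
At the end, every node of level $J$ is blocked. In particular,
$\dF(\pi(x),A)\le21r_J$ for all $x\in P$.
\end{lemma}

\begin{proof}
Suppose that a node $v$ of level $J$ is unblocked. Then $|A|=k$, and every
$b\in A$ has $\val(v_b)\ge\val(v)\ge r_J^z$, so $r(v_b)\ge r_J/n$. If $a$ was
chosen before $b$, then $\dF(a,b)>20r(v_b)-8r(v_b)\ge12r_J/n$. Every center is
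within $r_0\le r_J/n$ of an anchor. Adding the anchor of a curve in $P(v)$, we
obtain $k+1$ anchors at pairwise distance more than $10r_J/n>Dnt$. This
contradicts Lemma~\ref{lem:scale}.
\end{proof}

Let $\lambda=\min_{a\in A}\val(v_a)$. Nodes that are unblocked at the end have
value at most $\lambda$. The \emph{tail} of $a$ is the final part of the descent
of $v_a$, beginning with its last node of value at least $\lambda$.

\begin{lemma}\label{lem:tails}
Nodes $u,u'$ in the tails of different centers satisfy
$\dF(u,u')>2r(u)+2r(u')$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be in the tails of $a$ and $b$, where $a$ was chosen first. If
the claim fails, then $\dF(u,v_b)\le2r(u)+10r(v_b)$. If $r(u)\le r(v_b)$, this
gives $\dF(a,v_b)\le20r(v_b)$, although $v_b$ was unblocked when it was taken.
Otherwise $r(v_b)\le r(u)/4$ and $\dF(u,v_b)\le4.5\,r(u)$. By (L), some node one
level below $u$ and within $6r(u)$ of $u$ has value at least $\lambda$. So has
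the successor of $u$, contrary to the definition of the tail.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:const}]
For $s\in S^*$, let $j=j(s)$ be the highest level with $\dF(s,A)>21r_j$, if there
is one. Call $s$ \emph{critical} if $j$ exists and some anchor is within $r_j/2$
of $s$. In this case, rounding $s$ gives a node $v^s$ of level $j$, and $P(v^s)$
contains every $x$ with $\dF(\pi(x),s)\le r_j/2$. The node $v^s$ is unblocked, so
$j<J$ and $\val(v^s)\le\lambda$.

Let $x\in P$ and let $s\in S^*$ be nearest to $\pi(x)$. There are three cases.
\begin{itemize}
\item If $j(s)$ does not exist, then $\dF(\pi(x),A)\le\dF(\pi(x),s)+21r_0$.
\item If $\dF(\pi(x),s)>r_j/2$, then $\dF(\pi(x),A)\le169\,\dF(\pi(x),s)$. This
follows from $\dF(s,A)\le84r_j$ if $j<J$, and from Lemma~\ref{lem:top} if $j=J$.
\item Otherwise $s$ is critical, $x\in P(v^s)$, and $\dF(\pi(x),A)\le85r(v^s)$.
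\end{itemize}
Therefore
\begin{equation}\label{eq:greedy}
\sum_{x\in P}\dF(\pi(x),A)^z
=O\Big(\Pi+nr_0^z+\sum_{s\text{ critical}}\val(v^s)\Big).
\end{equation}

We claim that the last sum is at most $\Pi$. We may assume that it is not empty,
and then $|A|=k$. Say that $s\in S^*$ \emph{hits} a node $u$ if
$\dF(s,u)\le2r(u)$. If $u$ is not hit, the curves in $P(u)$ contribute at least
$\val(u)$ to $\Pi$. Let $\mu_a$ be the largest value of a node in the tail of $a$
that is not hit, or $0$ if there is none. By Lemma~\ref{lem:tails}, sets $P(u)$
from different tails are disjoint, so $\sum_a\mu_a\le\Pi$. By the same lemma, no
$s$ hits two tails.

If the tail of $a$ is hit, let $u$ be its last hit node, and pair $a$ with a
center $s$ that hits $u$. Suppose that $s$ is critical. Then
$21r(v^s)<\dF(s,a)\le10r(u)$, so $r(v^s)\le r(u)/4$. Applying (L) to $v^s$ gives
a node one level below $u$, within $3r(u)$ of $u$, of value at least $\val(v^s)$.
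The successor of $u$ is not hit, and so $\mu_a\ge\val(v^s)$.

Since $|S^*|\le|A|$, the remaining centers of $S^*$ can be paired with distinct
centers $a$ whose tails are not hit. These have $\mu_a\ge\lambda\ge\val(v^s)$.
This proves the claim. As $nr_0^z\le t^z$, the right side of \eqref{eq:greedy} is
$O(\OPT)$.

If $a(x)$ is found at level $i$, then $\dF(\pi(x),a(x))\le21r_i$. If $i>0$, we
also have $\dF(\pi(x),A)>19r_{i-1}$. Thus
$\dF(\pi(x),a(x))\le5\,\dF(\pi(x),A)+21r_0$, and Lemma~\ref{lem:anchor} gives the
stated bound on the cost.

For the running time, note that $J=O(\log(Dn))$. By the count in
Lemma~\ref{lem:cover}, a ball of radius $O(r_i)$ contains $(2D)^{O(D)}$ lattice
curves of level $i$. We enumerate such a ball for each anchor and level, to
obtain the nodes and the sets $P(u)$. We enumerate one for each node, to obtain
its successor. We enumerate one for each node of level $0$ and each level, to
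obtain the nodes it would block. By Remark~\ref{rem:grid} with $W=O(r_J)$, radix
sort identifies equal lattice curves in total time $(2D)^{O(D)}nJ$. The numbers
$\val(u)/r_0^z$ are integers of size $(Dn)^{O(1)}$ and are radix sorted too. The
greedy algorithm scans the sorted list once and spends time $(2D)^{O(D)}J$ per
center.
\end{proof}

\section{Optimal Time Approximation Scheme for $(k,\ell)$-Median}

Take $A$ and the map $a$ from Proposition~\ref{prop:const}, and discard centers
to which no curve is assigned. Let $\Delta=\max_x\dF(x,a(x))$. If $\Delta=0$,
then $A$ is optimal. Otherwise put
\[
\rho_x=\dF(x,a(x))+\Delta/n,\qquad U=\sum_{x\in P}\rho_x^z .
\]
Then $\OPT\le U=O(\OPT)$. Let $\eta\in(0,1/4]$ be an accuracy parameter. It will
be a small constant multiple of $\eps$.

\subsection{Computing Candidate Centers}

We need a linear number of candidates, in the spirit of Matou\v{s}ek's centroid
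sets \cite{Mat00}. We use the well-separated pair decomposition \cite{CK95} in
the following form. Given $N$ points in $\RR^h$ and $\tau\ge1$, one can
deterministically list $(2h\tau)^{O(h)}N$ ordered pairs of them, in time
$(2h\tau)^{O(h)}N\log(2N)$, such that for any two distinct points $p,q$ some
listed pair $(p',q')$ has $\|p-p'\|,\|q-q'\|\le\|p-q\|/\tau$.

\begin{lemma}\label{lem:pairs}
In time $(2D)^{O(D)}n\log n$ one can list $(2D)^{O(D)}n$ pairs $(c,t)$, with
$c\in A$ and $t>0$, such that for all $a,b\in A$ with $\dF(a,b)>0$ some listed
pair has $\dF(a,b)/2\le t\le2\,\dF(a,b)$ and $\dF(a,c)\le t$.
\end{lemma}

\begin{proof}
Stretch each curve of $A$ to $2\ell$ vertices by repeating vertices, in all of
the at most $4^\ell$ ways. View the results as points of $\RR^{2D}$. Stretchings
$p,q$ of $a,b$ always satisfy $\dF(a,b)\le\|p-q\|$. An optimal traversal gives
stretchings with $\|p-q\|\le\sqrt{2\ell}\,\dF(a,b)$. With $\tau=4\sqrt{2\ell}$,
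some listed pair of points therefore comes from curves $a',b'$ with
$\dF(a,a'),\dF(b,b')\le\dF(a,b)/4$. We output $(a',\dF(a',b'))$ for each listed
pair with $\dF(a',b')>0$.
\end{proof}

Add the pairs $(a(x),\rho_x)$, for $x\in P$, to this list. The set of
\emph{candidates} is
\[
F=\bigcup_{(c,t)}\Net(c,\,3t/\eta,\,\eta^2t/2).
\]
It contains $A$ and has size $(D/\eta)^{O(D)}n$.

\begin{lemma}\label{lem:cand}
For every $s\in Y$ there is $f\in F$ such that for all $x\in P$,
\[
\dF(x,f)\le\dF(x,s)+2\eta\,(\dF(x,s)+\rho_x).
\]
\end{lemma}

\begin{proof}
Let $a\in A$ be nearest to $s$. Put $g=\dF(s,a)$ and $h_x=\dF(x,s)+\rho_x$, so
that $g\le\dF(s,a(x))\le h_x$ for all $x$. If $g=0$, take $f=a$. If some pair
$(c,t)$ in the list has $t\le2g/\eta$ and $\dF(s,c)\le3t/\eta$, then some
candidate is within $\eta g$ of $s$, and we are done. Such a pair exists in each
of the following cases.
\begin{itemize}
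\item Some $b\in A$ has $\eta g\le\dF(a,b)\le g/\eta$. Lemma~\ref{lem:pairs}
gives a pair with $\eta g/2\le t\le2g/\eta$ and $\dF(s,c)\le g+t\le3t/\eta$.
\item Some $x$ has $\dF(a,a(x))<\eta g$ and $\eta g\le\rho_x\le g/\eta$. Then
$\dF(s,a(x))\le2g\le2\rho_x/\eta$.
\end{itemize}
If neither case occurs, take $f=a$ and consider any $x$. If $\dF(a,a(x))>g/\eta$
or $\rho_x>g/\eta$, then $h_x\ge g/\eta-g\ge g/(2\eta)$, so
$\dF(x,a)\le\dF(x,s)+2\eta h_x$. Otherwise both $\dF(a,a(x))$ and $\rho_x$ are
less than $\eta g$, and $\dF(x,a)\le2\eta g\le2\eta h_x$.
\end{proof}

Let $\Net_x$ be the cover generated by the pair $(a(x),\rho_x)$. Following
\cite{DHPSY26}, we define
\[
\tdF(x,y)=\min_{u\in\Net_x}\big(\dF(x,u)+\dF(u,y)\big)\qquad(y\in Y).
\]
We compute all distances $\dF(x,u)$ with $u\in\Net_x$ once, in time
$(D/\eta)^{O(D)}nm$. An evaluation of $\tdF$ then takes time $(D/\eta)^{O(D)}$.
The function $\tdF(x,\cdot)$ is $1$-Lipschitz, and
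\begin{equation}\label{eq:proxy}
\dF(x,y)\le\tdF(x,y)\le\dF(x,y)+2\eta\,(\dF(x,y)+\rho_x).
\end{equation}
Indeed, if $\dF(a(x),y)\le\rho_x/\eta$, then some $u\in\Net_x$ is within
$\eta\rho_x$ of $y$. Otherwise $u=a(x)$ gives an error of at most
$2\rho_x\le2\eta\,\dF(a(x),y)$.

\subsection{A Hierarchy of Signatures}

Let $H$ be the least positive integer for which $\theta:=\sqrt d\,2^{-H}$
satisfies $7DH\theta\le\eta$. Put $w_i=2^i\Delta/n$, and let $L$ be the least
integer with $\theta w_L\ge18n\Delta$. Then $L=O(H+\log n)$.

Let $T=2^H+1$. For a \emph{shift} $\omega\in\{0,\dots,T-1\}$, consider the nested
grids in $\RR^d$ of widths $w_i$, for $-H\le i\le L$, translated by
$(\omega w_L/T)(1,\dots,1)$. We implement them by Remark~\ref{rem:grid}, applied
to the vertices of the candidates with $W=w_L$. Probabilities below refer to a
uniformly random shift and are used only in the analysis.

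\begin{definition}[signatures and groups]
The \emph{signature} $\sig_i(y)$ of a curve $y$ is the sequence of cells of width
$w_i$ that contain its vertices, with consecutive repetitions deleted. For
$y\in F$ and $0\le i\le L$, the \emph{group} of $y$ at level $i$ is
$C_i(y)=\{f\in F:\sig_i(f)=\sig_i(y)\}$.
\end{definition}

When measuring distances, we treat a signature as the curve through the centers
of its cells. Thus $\dF(y,\sig_{i-H}(y))\le\theta w_i/2$. Since $\sig_i(y)$
determines $\sig_{i+1}(y)$, we have $C_i(y)\subseteq C_{i+1}(y)$.

For $y\in F$ let $B(y,r)=\{f\in F:\dF(y,f)\le r\}$. This ball is \emph{cut} at
level $i$ if it is not contained in $C_i(y)$. Put $\xi(y,r)=\theta w_i$ for the
lowest level $i\ge0$ at which it is not cut, and $\xi(y,r)=\infty$ if there is no
such level.

\begin{lemma}\label{lem:cut}
If $y\in F$ and $w_0\le r\le\theta w_L$, then
$\EE\min\{\xi(y,r),r\}\le\eta r$.
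\end{lemma}

\begin{proof}
Suppose that no grid hyperplane of level $i$ is within distance $r$ of a vertex
of $y$. A traversal of cost at most $r$ then matches only vertices in a common
cell, so $B(y,r)$ is not cut. Since $T$ is odd, each multiple of $w_i/T$ is a
hyperplane position of level $i$ for exactly one shift. An interval of length
$2r$ contains at most $2rT/w_i+1$ such multiples. A union bound over the $D$
coordinates of $y$ gives
\[
\Pr[B(y,r)\text{ is cut at level }i]\le D\,(2r/w_i+1/T).
\]
The levels at which the ball is cut form an initial segment, and
$w_j=w_0+\sum_{0\le i<j}w_i$. Hence
\[
\min\{\xi(y,r),r\}\le\theta w_0+
\sum_{i\ge0:\ \theta w_i<r}\theta w_i\cdot
\mathbf 1[B(y,r)\text{ is cut at level }i].
\]
The first term and the levels with $w_i\le r$ contribute at most $3\theta r$. At
most $H$ levels satisfy $r<w_i<r/\theta$. Their expected contribution is at most
$2DH\theta r+2Dr/T$. As $1/T\le\theta$, the total is at most
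$7DH\theta r\le\eta r$.
\end{proof}

\subsection{A Local Objective Function}

Fix a shift and a set $S\subseteq F$. The \emph{state} of a group $C$ of level
$i$ is the set $\{\sig_{i-H}(s):s\in S\cap C\}$. For $x\in P$ define
\[
e_i(x)=\theta w_i/2+
\min\{\tdF(x,\sigma):\sigma\text{ in the state of }C_i(a(x))\},
\]
where $\min\emptyset=\infty$. By \eqref{eq:proxy} and the Lipschitz property,
\begin{equation}\label{eq:est}
e_i(x)\ge\dF(x,S),\qquad
e_i(x)\le\tdF(x,s)+\theta w_i\quad\text{for all }s\in S\cap C_i(a(x)).
\end{equation}

\begin{definition}[local objective]
Partition $[0,\infty)$ into $I_0=[0,w_0)$, the intervals $I_j=[w_{j-1},w_j)$ for
$0<j<L$, and $I_L=[w_{L-1},\infty)$. Put
\[
E_j(x)=\min_{j\le i\le\min\{j+H,L\}}e_i(x),\qquad
\phi_j(x)=\int_{I_j\cap[0,E_j(x))}z\,t^{z-1}\,dt .
\]
Let $\Phi_x(S)=\sum_{j=0}^L\phi_j(x)$ and $\Phi(S)=\sum_{x\in P}\Phi_x(S)$.
\end{definition}

The term $\phi_j(x)$ is a difference of two $z$-th powers, or is infinite. It
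depends only on the states of $C_j(a(x))$ and of the next $H$ groups above it.

\begin{lemma}\label{lem:phi}
We have $\Phi_x(S)\ge\dF(x,S)^z$. For every level $i$ and every
$s\in S\cap C_i(a(x))$, we have
\[
\Phi_x(S)^{1/z}\le\frac{\tdF(x,s)+\theta w_i}{1-2\theta}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $E_j(x)\ge\dF(x,S)$ for all $j$. For the second,
let $t$ be at least the right side, and let $t\in I_j$. It suffices to show
$E_j(x)\le t$.

Suppose $i\ge j$. Either $j=L$, or $2^{-H}w_i\le\theta w_i\le t<w_j$. In both
cases $i\le j+H$, so $E_j(x)\le e_i(x)\le t$ by \eqref{eq:est}. Now suppose
$i<j$. Then $s\in C_j(a(x))$ and $w_j\le2t$, so
$E_j(x)\le e_j(x)\le\tdF(x,s)+2\theta t\le t$.
\end{proof}

\begin{lemma}\label{lem:structure}
There are a shift and a set $S\subseteq F$ with $|S|\le k$ and
$\Phi(S)\le\OPT+O(\eta)U$.
\end{lemma}

\begin{proof}
Put $b_x=6(\dF(x,S^*)+\rho_x)$, so that $\sum_xb_x^z=O(U)$. Since
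$\OPT\le n\Delta^z$ and $\rho_x\le2\Delta$, we have
$b_x\le18n\Delta\le\theta w_L$. Apply Lemma~\ref{lem:cand} to each center of
$S^*$. This gives a list $Q=(f_1,\dots,f_k)$ of candidates, possibly with
repetitions, such that
\begin{equation}\label{eq:Q}
\dF(x,Q)\le\dF(x,S^*)+\eta b_x/3
\qquad\text{and}\qquad
\dF(x,Q)+\rho_x\le b_x/4 .
\end{equation}
For $a\in A$ let $g_a=3\,\dF(a,Q)+w_0$. Then $w_0\le g_{a(x)}\le b_x$. Call $a$
\emph{bad} if $\xi(a,g_a)\ge g_a$. By Lemma~\ref{lem:cut}, this happens with
probability at most $\eta$.

We exchange the bad centers into $Q$. Send each index $j$ to a center of $A$
nearest to $f_j$. If $a$ receives an index, let $\beta(a)$ be a received index
that minimizes $\dF(a,f_j)$. Extend $\beta$ to an injection from $A$ to
$\{1,\dots,k\}$. These choices do not depend on the shift. Obtain $S$ from $Q$ by
replacing the entry $f_{\beta(a)}$ by $a$, for each bad $a$. Then $|S|\le k$, and
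each entry is replaced with probability at most $\eta$.

If $j$ is sent to $a$, then $S$ contains $a$ or $f_{\beta(a)}$. Hence
$\dF(f_j,S)\le2\,\dF(f_j,A)$. For any $a\in A$, applying this to the entry of $Q$
nearest to $a$ gives
\begin{equation}\label{eq:swap}
\dF(a,S)\le3\,\dF(a,Q)\le g_a .
\end{equation}

Fix $x\in P$, write $a=a(x)$, and let
\[
\delta_x=\min\{\dF(x,s)+\theta w_i:\ 0\le i\le L,\ s\in S\cap C_i(a)\}.
\]
For every shift we have $\delta_x\le\rho_x+2g_a\le3b_x$. If $a$ is bad, take
$s=a$ and $i=0$. If it is not, use \eqref{eq:swap} and $\xi(a,g_a)<g_a$.

Next, fix an entry $f_j$ of $Q$ nearest to $x$. It lies in $B(a,b_x)$. If it is
not replaced, then $\delta_x\le\dF(x,Q)+\xi(a,b_x)$. The two bounds together give
\[
\delta_x\le\dF(x,Q)+Z_x,\qquad
Z_x:=3\min\{\xi(a,b_x),b_x\}+3b_x\cdot\mathbf 1[f_j\text{ is replaced}].
\]
Here $0\le Z_x\le6b_x$, and $\EE Z_x\le6\eta b_x$ by Lemma~\ref{lem:cut}. By
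Lemma~\ref{lem:phi}, \eqref{eq:proxy}, \eqref{eq:Q} and $\theta\le\eta$,
\[
\Phi_x(S)^{1/z}\le\frac{\delta_x+2\eta(\delta_x+\rho_x)}{1-2\theta}
\le\dF(x,S^*)+Z_x+O(\eta)b_x .
\]
The right side is $O(b_x)$ for every shift. The inequality
$(u+v)^z\le u^z+zv(u+v)^{z-1}$ therefore yields
$\EE\,\Phi_x(S)\le\dF(x,S^*)^z+O(\eta)b_x^z$. Sum over $x$, and take a shift for
which $\Phi(S)$ is at most its expectation.
\end{proof}

\subsection{The Dynamic Program}

Consider a rooted tree in which each node has at most two children and at most
$q$ possible labels. The labels of a leaf are $0$ and $1$. Each node has a table
that assigns a cost in $[0,\infty]$ to every combination of labels of itself and
its children. The \emph{cost} of a labeling is the sum of these entries, and its
\emph{weight} is the number of leaves labeled $1$.

The next lemma combines a decomposition into pieces with small boundary, as in
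\cite{Fre85}, with the trimmed lists known from knapsack schemes \cite{IK75}.

\begin{lemma}\label{lem:dp}
Let the tree have $M$ nodes and at most $N$ leaves, where $N\ge2$. Given $k$,
$U>0$ and $\eta\in(0,1/4]$, in time $(q/\eta)^{O(1)}(M+N\log N)$ one can
deterministically either report failure or return a labeling of finite cost and
weight at most $k$. If some labeling of weight at most $k$ has cost
$\varphi\le2U$, then a labeling of cost at most $\varphi+O(\eta)U$ is returned.
\end{lemma}

\begin{proof}
\emph{Preparation.} Remove each node with one child by merging its table into
that of its parent (for the root, its child) and minimizing over its label. This
takes time $q^{O(1)}M$ and leaves at most $2N$ nodes. Replace entries above $2U$
by $\infty$. Round the others up to multiples of $\eta U/N$, using binary search.
A labeling of cost at most $2U$ becomes more expensive by at most $2\eta U$. In
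this unit, all finite costs are integers of size $O(N^2/\eta)$. We regard the
label of a non-root node as written on the edge to its parent.

\emph{Decomposition.} A \emph{piece} is a connected set of nodes. Its
\emph{boundary edges} are the edges with exactly one end in it. Starting from the
whole tree, we recursively split each piece of size at least two by deleting an
edge. If the piece has at most three boundary edges, we choose the edge so that
each part has at most $3/4$ of the nodes. This is possible because the maximum
degree is three. If the piece has four boundary edges, the subtree spanned by
them has two branching nodes. We delete an edge between these, and each part then
has three boundary edges.

Thus no piece has more than four boundary edges, and of any two consecutive
splits at least one is balanced. For any $s$, a path in the recursion contains
$O(1)$ pieces of size in $[s,2s]$. Hence there are $O(N/s)$ such pieces in total.
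Each split takes time linear in the size of the piece, so the decomposition takes
time $O(N\log N)$.

\emph{Lists.} For each piece and each labeling of its boundary edges, we store a
list of pairs (weight, cost), each realized by a labeling of the piece of finite
cost. Lists of single nodes are read from the tables. For a larger piece, we try
all labels of the deleted edge and form all sums of two pairs, one from each
part. We keep pointers to recover the labelings.

Let $\Lambda=\lceil\log N\rceil$. If the piece has size at most $\Lambda$, we
keep a cheapest pair of each weight. If its size is in
$(2^j\Lambda,2^{j+1}\Lambda]$ with $j\ge0$, put $\eta_j=\eta/(j+1)^2$. Put two
costs in the same bucket if they have the same binary length and agree in their
leading $1+\lceil\log(1/\eta_j)\rceil$ bits. Binary lengths are found by table
lookup. We keep a pair of least weight from each bucket. Costs in one bucket
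differ by a factor of at most $1+\eta_j$, and there are
$O((j+1)^2\Lambda/\eta^2)$ buckets. For the whole tree, we return a cheapest pair
of weight at most $k$, if there is one.

\emph{Error.} Fix a labeling of finite rounded cost. For each piece, consider the
list that agrees with this labeling on the boundary. By induction, it contains a
pair whose weight is at most that of the labeling on the piece, and whose cost is
larger by a factor of at most $\Gamma$. Here $\Gamma$ is the largest product of
the factors $1+\eta_j$ along a path of the recursion starting at that piece. Each
$j$ occurs $O(1)$ times on a path, so
$\Gamma\le\exp(O(\sum_j\eta_j))=1+O(\eta)$.

\emph{Time.} Up to a factor $(q/\eta)^{O(1)}$, computing all lists takes time
\[
\sum_{i\ge0:\ 2^i\le\Lambda}\frac N{2^i}\cdot4^i
+\sum_{j\ge0}\frac N{2^j\Lambda}\cdot(j+1)^4\Lambda^2=O(N\Lambda).\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

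\begin{lemma}\label{lem:encode}
For each shift, minimizing $\Phi(S)$ subject to $|S|\le k$ is a labeling problem
with $|F|$ leaves, $O(|F|L)$ nodes and $\log q\le(H+2)2^{\ell+HD}$. It can be
constructed in time $q^{O(1)}(D/\eta)^{O(D)}n\log n$.
\end{lemma}

\begin{proof}
Suppose that $\sig_i(y)$ is known. Then $\sig_{i-H}(y)$ is determined by the
positions at which $y$ changes its cell of level $i$, together with one of
$2^{Hd}$ subcells for each vertex. So the state of a group is a subset of a known
set of at most $2^{\ell+HD}$ signatures.

The groups form a forest, which we build level by level with radix sort. Attach
each candidate as a leaf to its group of level $0$. The label $1$ means that the
candidate belongs to $S$. The label of a group specifies a state for it and for
each of its next $H$ ancestors, as far as they exist.

If a group $C$ has children $c_1,\dots,c_p$, insert auxiliary nodes
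$u_1,\dots,u_p$. The children of $u_h$ are $c_h$ and, if $h>1$, the node
$u_{h-1}$. The only child of $C$ is $u_p$. The label of $u_h$ consists of a copy
of the label of $C$ and of the part of the state of $C$ contributed by
$c_1,\dots,c_h$. A child group contributes the signatures in its state, coarsened
by one level. A leaf labeled $1$ contributes its signature of level $-H$.

The tables give cost $\infty$ whenever a copy or a partial union is wrong, a
child disagrees about the state of a common ancestor, or the union at $u_p$ is
not the state of $C$. Apart from this, a group $C$ of level $j$ has cost
$\sum_{x:\,a(x)\in C}\phi_j(x)$, which is determined by its label, and all other
costs are zero. Finally, join the roots by a binary tree whose new nodes have a
single label.

Each $S\subseteq F$ has exactly one consistent labeling. Its weight is $|S|$ and
its cost is $\Phi(S)$. Each $x\in P$ contributes to $L+1$ tables, which gives the
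time bound.
\end{proof}

\begin{algorithm}
\caption{\label{alg:main}}
\begin{algorithmic}[1]
\Procedure{Cluster}{$P,k,\ell,\eps$}
\State Compute $A$ and the map $a$ by Proposition~\ref{prop:const};
if $\Delta=0$, \Return $A$
\State Compute the candidates $F$ and the distances $\dF(x,u)$ for
$x\in P$, $u\in\Net_x$
\For{$\omega=0,\dots,T-1$}
\State Build the labeling problem of Lemma~\ref{lem:encode} and apply
Lemma~\ref{lem:dp}
\State If a labeling is returned, record its set $S$ and its cost $\Phi(S)$
\EndFor
\State \Return a recorded set of least recorded cost
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For each integer $z\ge1$ there is a constant $c$ such that the following holds.
Let $P$ consist of $n$ curves of complexity $m$ in $\RR^d$, let $k,\ell\ge1$ and
$\eps\in(0,1/2]$, and put $\kappa=d^{3/2}\ell/\eps$. Algorithm~\ref{alg:main}
deterministically computes at most $k$ curves of complexity $\ell$, of cost at
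most $(1+\eps)\OPT$, in time
\[
(d\ell/\eps)^{O(d\ell)}\,nm
\;+\;2^{(c\kappa\log\kappa)^{d\ell}\log\kappa}\;n\log n .
\]
For constant $d$, $\ell$ and $\eps$, this is $O(nm+n\log n)$.
\end{theorem}

\begin{proof}
Let $\eta=\eps/c'$, where $c'$ is sufficiently large in terms of $z$. By
Lemma~\ref{lem:structure}, for some shift there is a labeling of weight at most
$k$ and cost at most $\OPT+O(\eta)U\le2U$. By Lemma~\ref{lem:dp}, the least
recorded cost is at most $\OPT+O(\eta)U$. This is at most $(1+\eps)\OPT$, because
$U=O(\OPT)$. By Lemma~\ref{lem:phi}, the true cost of a set is at most its
recorded cost.

The input curves are read only to compute the anchors and the distances to $a(x)$
and to $\Net_x$. This gives the first term of the running time. The remaining
steps take time $Tq^{O(1)}(D/\eta)^{O(D)}n\log n$. The choice of $H$ gives
$2^H=O(\kappa\log\kappa)$, and hence
$\log q\le O(\kappa\log\kappa)^D\log\kappa$. This gives the second term.
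\end{proof}

\section{Lower Bounds for $(k,\ell)$-Median}\label{sec:lower}

In this section $d$, $\ell$ and $z$ are fixed, and $k$ is part of the input.

\begin{prp}\label{prop:nlogn}
Algebraic computation trees that output a $3/2$-approximate solution to
Problem~\ref{prob} need depth $\Omega(nm+n\log n)$ for the worst choice of $k$.
\end{prp}

\begin{proof}
Let $k=2$ and place all input vertices at the origin. If some vertex is not read,
move it to distance $V$ from the origin. The output does not change, so its cost
is at least $(1-o(1))V^z$ as $V\to\infty$. But $\OPT\le(V/2)^z$. Hence all $nm$
vertices must be read.

Now let $k=n-1$. Take constant curves at positions $y_1,\dots,y_{n-2}$ on the
first axis, and two special constant curves at $-1$ and $-9/8$. If two of the
$y_i$ are equal, then $\OPT=0$, and the output contains both special curves. If
$y$ is a permutation of $(1,\dots,n-2)$, then $\OPT\le8^{-z}$. A solution that
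contains both special curves then costs at least $2^{-z}$, so it is not output.

With $O(n)$ further operations we can thus decide a subset of $\RR^{n-2}$ that
contains all these permutations and no vector with two equal entries. It has at
least $(n-2)!$ connected components. By Ben-Or's theorem \cite{BO83}, deciding a
subset of $\RR^{n-2}$ with $K$ components needs depth $\Omega(\log K)-O(n)$.
\end{proof}

For the dependence on $\eps$ we reduce from vertex cover in a graph drawn on a
grid, as is done in \cite{CKSS26}. Their reduction prescribes the possible
centers. Our centers are unrestricted, and we use the shape of the input curves
to control them.

We rely on the following known consequence of ETH. There is $\gamma_0>0$ such
that, for every $\gamma'>0$, no algorithm with running time
$2^{O(N^{1-\gamma'})}$ can distinguish $\mathrm{vc}(G)\le k_0$ from
$\mathrm{vc}(G)\ge k_0+\gamma_0N$. Here the input is a number $k_0$ and a graph
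$G$ with $N$ vertices and maximum degree three, and $\mathrm{vc}$ is the vertex
cover number. This follows from the sparsification lemma \cite{IPZ01}, the PCP
theorem with quasi-linear size \cite{Din07}, and the linear-size gap-preserving
reductions of \cite{PY91,AK00}.

The next lemma is a form of the cube wiring theorem of de Berg et al.\
\cite{BBKMZ20}.

\begin{lemma}\label{lem:wire}
Fix $D\ge3$. Given a graph with $N$ vertices and maximum degree three, one can
find in polynomial time a subdivision of it that is a subgraph of the grid
$\mathbb Z^D$ and has $O(N^{1+1/(D-1)})$ edges.
\end{lemma}

\begin{proof}
Choose a multiple $p$ of $6$ with $p^{D-1}\ge3N$ and $p=O(N^{1/(D-1)})$. Call the
last coordinate the height, and call the points of $\{2,4,\dots,2p\}^{D-1}$
ports. Give each vertex three consecutive ports at height $0$, joined to it at
height $-1$. Give each edge two consecutive ports at the top, joined one layer
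higher. It suffices to realize any permutation of the ports by disjoint paths of
length $O(p)$ from bottom to top, and to delete the unused paths.

By K\H{o}nig's edge coloring theorem, a permutation of a product $X\times X'$ is
a product of three permutations, which change only the first, the second, and
again the first coordinate. By induction, our permutation is a product of $2D-3$
permutations, each of which moves ports along one axis. We realize each of them
within height $p+1$. A path that must go from position $2i$ to position $2i'$ of
its row first rises by $i$. It steps by $+1$ along a fixed second horizontal
axis, runs to position $2i'+1$, and steps back. It then rises to height $p+1$ and
steps to position $2i'$. These paths are disjoint.
\end{proof}

\begin{theorem}\label{thm:eth}
Let $\ell\ge2$, $d\ell\ge3$ and $0<\gamma<1$. Unless ETH fails, no algorithm
computes $(1+\eps)$-approximations to Problem~\ref{prob} in time
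$2^{O((1/\eps)^{d\ell-1-\gamma})}n^{O(1)}$, even for $m=2d\ell$.
\end{theorem}

\begin{proof}
Draw $G$ by Lemma~\ref{lem:wire} and scale the drawing by $10$. Cut each grid
edge into five segments of length $2$. If the path of an edge of $G$ has an even
number of segments, halve the middle segment of one of its grid edges. The
$n=O(N^{1+1/(D-1)})$ segments form a triangle-free graph $G'$. Subdividing an
edge twice raises the vertex cover number by one, so
$\mathrm{vc}(G')=\mathrm{vc}(G)+(n-|E(G)|)/2$. Put $k=k_0+(n-|E(G)|)/2$.

For a segment $e$ with midpoint $c$ and half-length $s\in\{1/2,1\}$, let $K_e$ be
the cube $\{y:\|y-c\|_\infty\le s\}$. If two segments have no common endpoint,
their cubes are at $\ell_\infty$-distance at least $1$. This is clear for
collinear segments and for segments on disjoint grid edges. For segments on
perpendicular grid edges with a common corner, it holds because one of the two is
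at distance at least $2$ from the corner.

Identify $\RR^D=(\RR^d)^\ell$ with $Y$. Translate the drawing so that, for each
of its points, the $\ell$ components are pairwise more than $10$ apart. For a
segment $e$ as above, write $c=(c_1,\dots,c_\ell)$. Put $s_i=s$ for the component
$i$ in which $e$ extends, and $s_i=0$ for the others. The input curve $x_e$
consists of $\ell$ blocks. Block $i$ visits the $2d$ points
$c_i\pm(1-s_i)u_h$, where $u_1,\dots,u_d$ is the standard basis.

Both endpoints of $e$ are within distance $1$ of $x_e$, by matching their $i$-th
vertex to block $i$. Conversely, suppose that $y\in Y$ has $\dF(x_e,y)<3/2$. In
an optimal traversal no vertex of $y$ is matched to two blocks. So $y_i$ is
matched to all of block $i$, and
\[
\dF(x_e,y)\ge\max_i\big(1-s_i+\|y_i-c_i\|_\infty\big).
\]
Since $\ell\ge2$, some $s_i$ is zero. It follows that $\dF(x_e,y)\ge1$ for every
$y\in Y$. It also follows that $\dF(x_e,y)<3/2$ only if $y$ is at
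$\ell_\infty$-distance less than $1/2$ from $K_e$. The segments $e$ with
$\dF(x_e,y)<3/2$ therefore pairwise share endpoints. As $G'$ is triangle-free,
one vertex covers all of them.

If $\mathrm{vc}(G)\le k_0$, a vertex cover of $G'$ is a solution of cost $n$. If
$\mathrm{vc}(G)\ge k_0+\gamma_0N$, any $k$ centers leave at least $\gamma_0N$
curves at distance at least $3/2$, so they cost at least $n+\gamma_0N/2$. A
$(1+\eps)$-approximation with a suitable $\eps=\Theta(N^{-1/(D-1)})$
distinguishes the two cases. The assumed algorithm would do so in time
$2^{O(N^{1-\gamma/(D-1)})}$.
\end{proof}

\section{Conclusions}

For constant $d$, $\ell$ and $\eps\le1/2$, approximating $(k,\ell)$-median or
$(k,\ell)$-means under the discrete Fr\'echet distance has complexity
$\Theta(nm+n\log n)$ in the algebraic computation tree model, and no randomness
is needed. We have not settled the dependence on $\eps$ completely. Under ETH,
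and for $\ell\ge2$ and $d\ell\ge3$, our bounds place the exponent of $1/\eps$
between $d\ell-1$ and $d\ell$. It would also be interesting to know whether the
term $n\log n$ can be avoided for integer inputs on a word RAM.

\end{document}
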